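\documentclass[reqno]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\g}{\mathfrak g}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\bar{\mathbf a}}
\newcommand{\bk}{\mathbf k}
\newcommand{\T}{\mathsf T}
\newcommand{\ve}{\varepsilon}
\newcommand{\bra}[1]{\langle\chi^{(#1)}|}
\newcommand{\ket}[1]{|\chi^{(#1)}\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Tetrahedron equation, power sums and modular double]
{Tetrahedron Equation, Power Sums and the Modular Double Symmetry of Quantum $R$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

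\maketitle

\begin{center}{\bf Abstract}\end{center}
\vspace{0.3cm}
Kuniba, Okado and Sergeev showed that the boundary vector reductions of the
$q$-oscillator solution of the tetrahedron equation commute with
$U_q(D^{(2)}_{n+1})$, $U_q(A^{(2)}_{2n})$ or $U_q(C^{(1)}_n)$, and in the modular
representation with the modular double.
We give a short proof based on one $2\times2$ matrix whose square is the identity.
This matrix is stochastic on one boundary vector and orthogonal on the other,
and the coproducts of the Chevalley generators are its evident invariants.

\section{Introduction}\label{sec:intro}

A solution of Zamolodchikov's tetrahedron equation \cite{Z}, called a 3D $R$,
gives rise to infinitely many solutions of the Yang--Baxter equation.
One multiplies $n$ copies of it along a common space and then eliminates that space.
For the 3D $R$ attached to the $q$-oscillator algebra $\A_q$ \cite{KV,BS,BMS},
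the elimination can be done with two boundary vectors \cite{KS}.
This produces four families $S^{s,t}(z)$, where $s,t\in\{1,2\}$.

Their quantum affine symmetry was found in the Fock representation by
Kuniba and Okado \cite{KO}.
Kuniba, Okado and Sergeev then proved it independently of the representation
\cite[Theorem 4.1]{KOS}.
Their main result \cite[Theorem 5.3]{KOS} is that in the modular representation
$S^{s,t}$ intertwines both $U_q(\g)$ and $U_{\tilde q}({}^L\g)$,
the two halves of a modular double in the sense of \cite{F}.
Related reductions were treated later in \cite{KOS2,K}.
The shortest earlier proof known to us is the one in \cite{KOS}.
It verifies the relations for the generators $e_i$ in five cases,
each by expansion and cancellation,
and leaves five parallel verifications for the $f_i$ to the reader.

In this paper we prove both results, as Theorems \ref{th:1} and \ref{th:2},
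without these computations.
We arrange the generators of $\A_q$ in a $2\times2$ matrix $L$ so that
the relations of $\A_q$ say $L^2=1$, and the 3D $R$ acts on two-component vectors through $L$.
The two boundary conditions then say that $L$ is stochastic, respectively orthogonal.
Hence $L$ preserves $w_1^s+w_2^s$ on the boundary vector of type $s$.
The coproduct of $e_i$ or $f_i$ turns out to be just such a power sum at an end of the
Dynkin diagram, and a row times a column at an inner vertex.
All ten verifications are thereby replaced by the three lines
\eqref{left}--\eqref{right}.
The passage to the modular double needs one elementary integral.

From \cite{KOS} we retain the statements, the reduction to one or two adjacent factors,
the function $\chi_b$, and the idea of applying the first theorem twice to get the second.
Our line \eqref{mid} is a matrix form of their case (i).
The matrix $L$ is a gauge transform of the one underlying the 3D $R$ in \cite{BS,BMS,BMS2}.
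Commutative counterparts of its two specializations occur in the electric network and
Euler angle solutions of the functional tetrahedron equation \cite{KKS}.
That a generator is an invariant sum of squares is familiar from
quantum Howe duality \cite{NUW,BK}, although we use no result of that theory.
Our contribution is Lemma \ref{le:p} together with the identification \eqref{table}.

The only result we import is the existence of the 3D $R$ \cite{BS,BMS},
which is needed to define $S^{s,t}$ at all.
In the modular representation, operator identities are meant as in \cite{KOS},
that is, in the calculus of kernels recalled in Section \ref{ss:mod}.

The paper is organized as follows.
Section \ref{sec:Uq} introduces the algebras.
Section \ref{sec:R} puts the 3D $R$ and the boundary vectors in matrix form.
Section \ref{sec:S} proves the $U_q$ symmetry.
Sections \ref{sec:mod} and \ref{sec:fock} apply it to the modular and the Fock representations.

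\section{Quantum Affine Algebras and Their Oscillator Realization}\label{sec:Uq}

\subsection{Quantum affine algebras}
Let $q$ be nonzero and not a root of unity, and fix $q^{1/2}$.
For $n\ge1$ put
\[
\g^{1,1}=D^{(2)}_{n+1},\qquad \g^{2,2}=C^{(1)}_n,\qquad
\g^{1,2}=A^{(2)}_{2n},\qquad \g^{2,1}=\tilde A^{(2)}_{2n},
\]
where the tilde indicates the reversed numbering of the vertices.
In terms of an orthonormal basis $\xi_1,\dots,\xi_n$ of $\R^n$,
the Cartan data of $\g^{s,t}$ are
\begin{gather*}
\alpha_0=s\xi_1,\qquad \alpha_i=\xi_{i+1}-\xi_i\quad(0<i<n),\qquad \alpha_n=-t\xi_n,\\
q_i=q^{(\alpha_i,\alpha_i)/2},\qquad a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i).
\end{gather*}
Transposing $(a_{ij})$ gives the Langlands dual ${}^L\g^{s,t}=\g^{3-s,3-t}$.
The algebra $U_q(\g^{s,t})$ has generators $e_i,f_i$ and commuting invertible generators
$k_i$ $(0\le i\le n)$, subject to
\begin{gather*}
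k_ie_jk_i^{-1}=q_i^{a_{ij}}e_j,\qquad k_if_jk_i^{-1}=q_i^{-a_{ij}}f_j,\qquad
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},\\
\sum_{\nu=0}^N(-1)^\nu\qbin{N}{\nu}_{q_i}e_i^{N-\nu}e_je_i^\nu=
\sum_{\nu=0}^N(-1)^\nu\qbin{N}{\nu}_{q_i}f_i^{N-\nu}f_jf_i^\nu=0
\qquad(i\ne j,\ N=1-a_{ij}),
\end{gather*}
with symmetric $q$-binomial coefficients. We use the coproduct
\begin{equation}\label{Del}
\Delta k_i=k_i\otimes k_i,\qquad
\Delta e_i=1\otimes e_i+e_i\otimes k_i,\qquad
\Delta f_i=f_i\otimes1+k_i^{-1}\otimes f_i,
\end{equation}
and write $\Delta'$ for its opposite.

\subsection{Homomorphism to $q$-oscillators}
The algebra $\A_q$ has generators $\ba^+,\ba^-,\bk^{\pm1}$ and relations
\begin{equation}\label{osc}
\bk\,\ba^\pm=q^{\pm1}\ba^\pm\bk,\qquad \ba^\pm\ba^\mp=1-q^{\mp1}\bk^2.
\end{equation}
A subscript on a bold letter specifies a tensor factor, or \emph{site}.
Put $d=q/(q-q^{-1})^2$, and let $d_s$ be the same expression with $q^{s^2/2}$ in place of $q$.
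The following map comes from \cite{KOS} and extends Hayashi's realization \cite{H}.
Only its formulas matter in Section \ref{sec:S}, but for completeness we also supply
the verification, which is omitted in \cite{KOS}.

\begin{proposition}\label{pr:pi}
There is a homomorphism $\pi_z:U_q(\g^{s,t})\to\A_q^{\otimes n}[z^{\pm1}]$ given by
\begin{alignat*}{3}
e_0&\mapsto z^sd_s(\ba_1^+)^s,&\qquad
f_0&\mapsto z^{-s}\I^{s^2}(\ba_1^-)^s\bk_1^{-s},&\qquad
k_0&\mapsto(\I\bk_1)^s,\\
e_i&\mapsto d\,\ba_i^-\ba_{i+1}^+\bk_i^{-1},&
f_i&\mapsto\ba_i^+\ba_{i+1}^-\bk_{i+1}^{-1},&
k_i&\mapsto\bk_i^{-1}\bk_{i+1}\quad(0<i<n),\\
e_n&\mapsto\I^{t^2}d_t(\ba_n^-)^t\bk_n^{-t},&\qquad
f_n&\mapsto(\ba_n^+)^t,&
k_n&\mapsto(\I\bk_n)^{-t}.
\end{alignat*}
\end{proposition}

\begin{proof}
Put $\partial=\ba^-\bk^{-1}$.
Up to scalars, the images of $e_0,e_i,e_n$ are
$(\ba_1^+)^s$, $\partial_i\ba_{i+1}^+$, $\partial_n^t$.
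Exchanging $\ba^+$ and $\partial$ gives those of $f_0,f_i,f_n$.
The conjugation relations with $k_i$ are now clear.
So is $[e_i,f_j]=0$ for $i\neq j$, because at a common site both are powers of the same element.
The relation for $[e_i,f_i]$ is given by the following consequences of \eqref{osc}:
\begin{align*}
[(\ba^+)^m,(\ba^-)^m\bk^{-m}]&=(1-q^{-m^2})\bigl(\bk^{-m}-(-\bk)^m\bigr)\qquad(m=1,2),\\
[\partial_i\ba^+_{i+1},\ba_i^+\partial_{i+1}]&=(1-q^{-2})(\bk_i^{-1}\bk_{i+1}-\bk_i\bk_{i+1}^{-1}).
\end{align*}

A Serre relation is nontrivial only for $|i-j|=1$, and then only the common site matters.
There the $i$th and $j$th generators are $A^m$ and $B^l$, where
$\{A,B\}=\{\ba^+,\partial\}$, $q^{ml}=q_i^{N-1}$ and $q^{2m}\in\{q_i^2,q_i^4\}$.
We may invert $A$, since $\A_q$ embeds in a quantum torus and hence in a skew field.
As $AB$ is a linear combination of $\bk^{\pm1}$, the element $B^l$ is a linear combination of
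$A^{-l}\bk^r$ with $r=l,l-2,\dots,-l$.
Such a term contributes to the Serre sum a multiple of
$\sum_\nu\qbin{N}{\nu}_{q_i}(-\zeta)^\nu$ with $\zeta=q^{\pm mr}$.
This is zero by the $q$-binomial theorem, because
$\zeta\in\{q_i^{N-1},q_i^{N-3},\dots,q_i^{1-N}\}$.
\end{proof}

\section{3D $R$ and boundary vectors in matrix form}\label{sec:R}

Let $M$ be a left and $M^*$ a right $\A_q$ module, with a pairing such that
$(\langle m'|g)|m\rangle=\langle m'|(g|m\rangle)$ for $g\in\A_q$.
The 3D $R$ \cite{BS,BMS} is an operator on $M^{\otimes3}$ with $R^2=1$ and
\begin{equation}\label{Rdef}
R\,\bk_2\ba_1^\pm=(\bk_3\ba_1^\pm+\bk_1\ba_2^\pm\ba_3^\mp)R,\qquad
R\,\ba_2^\pm=(\ba_1^\pm\ba_3^\pm-\bk_1\bk_3\ba_2^\pm)R,\qquad
[R,\bk_1\bk_2]=0.
\end{equation}
Its remaining defining relations, obtained by exchanging the indices $1$ and $3$, will not be needed.
\emph{Boundary vectors} of types $1$ and $2$ \cite{KS} are solutions of
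\begin{alignat}{2}
\ba^\pm\ket1&=(1\mp q^{\mp1/2}\bk)\ket1,&\qquad
\bra1\ba^\pm&=\bra1(1\pm q^{\pm1/2}\bk),\label{chi1}\\
\ba^+\ket2&=\ba^-\ket2,&\bra2\ba^+&=\bra2\ba^-.\label{chi2}
\end{alignat}

Fix a sign $\ve=\pm1$. It will be $+1$ for the generators $e_i$ and $-1$ for the $f_i$.
Write $\ba=\ba^\ve$ and $\bb=\ba^{-\ve}$, where the superscripts stand for $\pm$, and set
\[
c=-\ve q^{\ve/2},\qquad
L=\begin{pmatrix}c\,\bk&\bb\\ \ba&-c^{-1}\bk\end{pmatrix}.
\]
The four relations \eqref{osc} are exactly the four entries of
\[
L^2=\begin{pmatrix}c^2\bk^2+\bb\ba&c\,\bk\bb-c^{-1}\bb\bk\\
c\,\ba\bk-c^{-1}\bk\ba&\ba\bb+c^{-2}\bk^2\end{pmatrix}=1.
\]
Condition \eqref{chi1} says that the row sums of $L$ are $1$ on $\ket1$
and that its column sums are $1$ on $\bra1$.
Condition \eqref{chi2} says that $L$ agrees with its transpose $L^\T$ on $\ket2$ and on $\bra2$.

For a row or column $w$ with entries $w_1,w_2$, let $p_s(w)=w_1^s+w_2^s$.

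\begin{lemma}\label{le:p}
Let $w$ be a column whose entries act on spaces other than that of $L$.
They need not commute with each other. Then for $s=1,2$,
\[
\bra s\,p_s(Lw)=\bra s\,p_s(w),\qquad p_s(w^\T L)\ket s=p_s(w^\T)\ket s.
\]
\end{lemma}

\begin{proof}
For $s=1$ this is the statement about column and row sums.
For $s=2$ we have $p_2(Lw)=w^\T L^\T Lw$ and $p_2(w^\T L)=w^\T LL^\T w$.
Next to the boundary vector $L^\T$ may be replaced by $L$, and $L^2=1$.
\end{proof}

Now let $L$ act on the third factor of $M^{\otimes3}$.
On the first two factors define
\[
u=\begin{pmatrix}c\,\ba\otimes\bk\\1\otimes\ba\end{pmatrix},\quad
v=\begin{pmatrix}\ba\otimes1\\c\,\bk\otimes\ba\end{pmatrix},\quad
\bar u=(c\,\bb\otimes\bk,\ 1\otimes\bb),\quad
\bar v=(\bb\otimes1,\ c\,\bk\otimes\bb).
\]
The first two relations in \eqref{Rdef} read $Ru=LvR$ for the sign $\ve$,
and $R\bar u=\bar vLR$ for the sign $-\ve$. Since $R^2=1$, we obtain
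\begin{equation}\label{Ru}
R\,u=Lv\,R,\qquad \bar u\,R=R\,\bar vL.
\end{equation}

\section{Symmetry of the solutions of the Yang--Baxter equation}\label{sec:S}

\subsection{Construction}
Let $Z$ be an operator on $M$ and $K$ an invertible operator on $M^{\otimes n}$ with
\begin{equation}\label{ZK}
Z\bk=\bk Z,\quad Z\ba^\pm=z^{\pm1}\ba^\pm Z,\qquad
K\bk_j=\bk_jK,\quad K\ba_j^\pm=(\I q^{1/2})^{\pm1}\ba_j^\pm K.
\end{equation}
The operator $Z$ is written $z^{\mathbf h}$ in \cite{KOS}.
Consider $M^{\otimes n}\otimes M^{\otimes n}\otimes M$, and call the last factor auxiliary.
Let $R_j$ be the 3D $R$ acting on site $j$ of the first $M^{\otimes n}$,
site $j$ of the second, and the auxiliary space, in this order.
With $Z$ and the boundary vectors in the auxiliary space, set
\begin{equation}\label{S}
S^{s,t}(z)=\bra s\,ZR_1R_2\cdots R_n\ket t,\qquad
\hat S^{s,t}(z)=(K\otimes1)S^{s,t}(z)(1\otimes K^{-1}).
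\end{equation}
These are the solutions of the Yang--Baxter equation studied in \cite{KO,KOS}.
Our argument uses neither that equation nor the tetrahedron equation.

\subsection{Quantum group symmetry}
Let $\Delta(g)$ and $\Delta'(g)$ act on $M^{\otimes n}\otimes M^{\otimes n}$ through $\pi_x\otimes\pi_y$.

\begin{theorem}\label{th:1}
Let $s,t\in\{1,2\}$ and $z=x/y$. For every $g\in U_q(\g^{s,t})$,
\[
\Delta'(g)\,\hat S^{s,t}(z)=\hat S^{s,t}(z)\,\Delta(g).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{th:1}}
Write $S=S^{s,t}(z)$, and let $u_j,v_j,\bar u_j,\bar v_j$ be the vectors of
Section \ref{sec:R} at site $j$.
Put $G=\mathrm{diag}(x^\ve,y^\ve)$.
Since $z=x/y$, we have $ZGL=LGZ$, so \eqref{Ru} gives $(ZR_1)\,Gu_1=LGv_1\,(ZR_1)$.
By this relation, \eqref{Ru} and Lemma \ref{le:p},
\begin{alignat}{2}
\bra s ZR_1\,p_s(Gu_1)&=\bra s\,p_s(LGv_1)\,ZR_1&&=p_s(Gv_1)\,\bra s ZR_1,\label{left}\\
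\bar u_iv_{i+1}\,R_iR_{i+1}&=R_i\,\bar v_iLv_{i+1}\,R_{i+1}&&=R_iR_{i+1}\,\bar v_iu_{i+1},\label{mid}\\
p_t(\bar u_n)\,R_n\ket t&=R_n\,p_t(\bar v_nL)\ket t&&=R_n\ket t\,p_t(\bar v_n).\label{right}
\end{alignat}
Here and below $0<i<n$. Define
\begin{alignat*}{2}
X_0&=p_s(Gu_1)=(cx^\ve)^s\,\ba_1^s\otimes\bk_1^s+y^{\ve s}\,1\otimes\ba_1^s,&\qquad
X_0'&=p_s(Gv_1),\\
X_i&=\bar v_iu_{i+1}=c\,(\bb_i\ba_{i+1}\otimes\bk_{i+1}+\bk_i\otimes\bb_i\ba_{i+1}),&\qquad
X_i'&=\bar u_iv_{i+1},\\
X_n&=p_t(\bar v_n)=\bb_n^t\otimes1+c^t\,\bk_n^t\otimes\bb_n^t,&
X_n'&=p_t(\bar u_n).
\end{alignat*}
Operators at site $j$ commute with $Z$ and with $R_l$ for $l\neq j$.
Thus \eqref{left}--\eqref{right} give $X_j'S=SX_j$ for $0\le j\le n$.
Also, $\kappa_j=\bk_j\otimes\bk_j$ commutes with $S$ by \eqref{Rdef}.

It remains to recognize the generators.
The theorem asserts that $\delta'(g)S=S\delta(g)$ for the homomorphisms
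\[
\delta(g)=(1\otimes K^{-1})\Delta(g)(1\otimes K),\qquad
\delta'(g)=(K^{-1}\otimes1)\Delta'(g)(K\otimes1).
\]
For either sign $\ve$, \eqref{ZK} gives $K^{-1}\ba_jK=\I c^{-1}\ba_j$ and $K^{-1}\bb_jK=-\I c\,\bb_j$.
Insert the formulas for $\pi_x$ and $\pi_y$ in \eqref{Del}.
With $\ve=+1$ in the first row and $\ve=-1$ in the second, one reads off
\begin{equation}\label{table}
\begin{aligned}
\delta(e_0)&=d_s\I^sc^{-s}X_0,&\quad
\delta(e_i)&=d\,c^{-1}X_i\,\kappa_i^{-1},&\quad
\delta(e_n)&=\I^{t^2-t}d_t\,X_n\,\kappa_n^{-t},\\
\delta(f_0)&=\I^{s^2}c^{-s}X_0\,\kappa_1^{-s},&
\delta(f_i)&=c^{-1}X_i\,\kappa_{i+1}^{-1},&
\delta(f_n)&=X_n.
\end{aligned}
\end{equation}
Exchanging the two copies of $M^{\otimes n}$, together with $x$ and $y$,
turns $\delta$ into $\delta'$ and $X_j$ into $X_j'$, and it fixes $\kappa_j$.
So \eqref{table} also holds for $\delta'$ with $X_j'$ in place of $X_j$.
The assertion follows for all $e_j$ and $f_j$.
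It holds for $k_j^{\pm1}$ because $\delta(k_j)=\delta'(k_j)$ is a scalar multiple of a
Laurent monomial in $\kappa_1,\dots,\kappa_n$. \qed

\section{Example: Modular representation}\label{sec:mod}

\subsection{The modular pair of oscillator algebras}\label{ss:mod}
Let $|b|=1$ and $0<\eta=\frac12(b+b^{-1})<1$. Put
$q^{1/2}=\E^{\I\pi b^2/2}$ and $\tilde q^{1/2}=\E^{\I\pi b^{-2}/2}$.
Neither has modulus $1$.
In the modular representation, $\A_q$ acts on wave functions by
\[
(\bk\psi)(\sigma)=-\I\E^{\pi b\sigma}\psi(\sigma),\qquad
(\ba^\pm\psi)(\sigma)=\omega_b(\sigma\mp\tfrac{\I b}2)\,\psi(\sigma\mp\I b),\qquad
\omega_b(\sigma)=(1+\E^{2\pi b\sigma})^{1/2}.
\]
Branches are fixed throughout so that square roots tend to $1$, and logarithms to $0$,
as $\mathrm{Re}\,\sigma\to-\infty$.
The generators $\tilde\ba^\pm,\tilde\bk$ of $\A_{\tilde q}$ act by the same formulas
with $b^{-1}$ in place of $b$.

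The pairing is $\int_\R\phi(\sigma)\psi(\sigma)\,d\sigma$.
On the wave function of a bra, $\ba^\pm$ and $\bk$ act by their formal transposes $\ba^\mp$ and $\bk$.
Hence in \eqref{chi1} and \eqref{chi2} the bra and the ket conditions
are the same conditions on a wave function.
As in \cite{KOS}, operators are composed as integral kernels,
and difference operators are moved across the pairing by transposition.
Domains and convergence for $S^{s,t}$ as a Hilbert space operator
are not addressed there or here.

The 3D $R$ in this representation is the integral operator of
Bazhanov, Mangazeev and Sergeev \cite{BMS}, \cite[Section 4.2]{BMS2}.
It is an involution satisfying \eqref{Rdef} both for $\A_q$ and for $\A_{\tilde q}$.
Its kernel, displayed in the present gauge in \cite[(5.4)]{KOS},
is invariant under $b\leftrightarrow b^{-1}$, so either set of relations implies the other.

\subsection{Boundary vectors}
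Following \cite{KOS}, consider in the strip $|\mathrm{Im}\,\sigma|<\eta$ the holomorphic function
\[
\chi_b(\sigma)=\exp\left(\frac18\int_{\R+\I0}
\frac{\E^{-2\I\sigma w}}{\sinh(bw)\cosh(w/b)}\frac{dw}w\right).
\]

\begin{proposition}\label{pr:chi}
We have $\ba^\pm\chi_b=(1\mp q^{\mp1/2}\bk)\chi_b$ and $\tilde\ba^\pm\chi_b=1/\chi_b$.
Thus $\chi_b$ is a boundary vector of type $1$ for $\A_q$ and of type $2$ for $\A_{\tilde q}$.
\end{proposition}

\begin{proof}
We use the integral
\[
\int_{\R+\I0}\frac{\E^{-2\I\theta w}}{\sinh(\gamma w)}\frac{dw}w
=-2\log(1+\E^{2\pi\theta/\gamma})\qquad(2|\mathrm{Im}\,\theta|<\mathrm{Re}\,\gamma).
\]
For $\gamma>0>\theta$ it is obtained by closing the contour upwards,
where the pole $w=\I\pi m/\gamma$ $(m\ge1)$ contributes $2(-\E^{2\pi\theta/\gamma})^m/m$.
The general case follows by analytic continuation.
Taking $\gamma=2/b$ and $\gamma=b$, we find for $|\mathrm{Im}\,\theta|<\eta/2$ that
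\begin{align*}
\log\frac{\chi_b(\theta-\frac{\I b}2)}{\chi_b(\theta+\frac{\I b}2)}
&=-\frac14\int_{\R+\I0}\frac{\E^{-2\I\theta w}(\E^{w/b}-\E^{-w/b})}{\sinh(2w/b)}\frac{dw}w
=\frac12\log\frac{1+\I\E^{\pi b\theta}}{1-\I\E^{\pi b\theta}},\\
\log\Bigl(\chi_b(\theta-\tfrac\I{2b})\,\chi_b(\theta+\tfrac\I{2b})\Bigr)
&=\frac14\int_{\R+\I0}\frac{\E^{-2\I\theta w}}{\sinh(bw)}\frac{dw}w
=-\log\omega_{b^{-1}}(\theta).
\end{align*}
Note that $\omega_b(\theta)^2=(1+\I\E^{\pi b\theta})(1-\I\E^{\pi b\theta})$.
The first line at $\theta=\sigma\mp\frac{\I b}2$ is then the first claim,
and the second line at $\theta=\sigma\mp\frac\I{2b}$ is the second.
They are obtained for $0<\pm\mathrm{Im}\,\sigma<\eta$, and they extend to real $\sigma$
because their right-hand sides are holomorphic for $|\mathrm{Im}\,\sigma|<\eta$.
\end{proof}

\subsection{Modular double symmetry}
Let $\hat S^{s,t}(\lambda)$ be the operator \eqref{S} built from the above $R$ and
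\[
\chi^{(1)}=\chi_b,\qquad\chi^{(2)}=\chi_{b^{-1}},\qquad
Z=\E^{2\pi\I\lambda\sigma},\qquad K=\E^{\pi\eta(\sigma_1+\dots+\sigma_n)}.
\]
Let $\rho_\mu$ be the representation of $U_q(\g^{s,t})$ given by $\pi_x$ with $x=\E^{-2\pi b\mu}$.
Let $\tilde\rho_\mu$ be the representation of $U_{\tilde q}({}^L\g^{s,t})$ defined in the same way
from $\A_{\tilde q}$, with $x=\E^{-2\pi\mu/b}$.

\begin{theorem}\label{th:2}
Let $s,t\in\{1,2\}$ and $\lambda=\mu-\nu$. The relation
\[
\Delta'(g)\,\hat S^{s,t}(\lambda)=\hat S^{s,t}(\lambda)\,\Delta(g)
\]
holds for all $g\in U_q(\g^{s,t})$ acting through $\rho_\mu\otimes\rho_\nu$,
and for all $g\in U_{\tilde q}({}^L\g^{s,t})$ acting through $\tilde\rho_\mu\otimes\tilde\rho_\nu$.
\end{theorem}

\begin{proof}
For any constant $\tau$ we have $\E^{\tau\sigma}\ba^\pm=\E^{\pm\I b\tau}\ba^\pm\E^{\tau\sigma}$.
Hence $Z$ and $K$ satisfy \eqref{ZK} with $z=\E^{-2\pi b\lambda}$.
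Proposition \ref{pr:chi}, applied to $b$ and to $b^{-1}$, shows that $\chi^{(s)}$
has type $s$ for $\A_q$ and type $3-s$ for $\A_{\tilde q}$.
Theorem \ref{th:1} now gives the first assertion.
The operators $R$, $Z$ and $K$ are invariant under $b\leftrightarrow b^{-1}$.
So $\hat S^{s,t}(\lambda)$ is also the operator $\hat S^{3-s,3-t}(\E^{-2\pi\lambda/b})$
of \eqref{S} for $\A_{\tilde q}$, and Theorem \ref{th:1} gives the second assertion.
\end{proof}

\section{Example: Fock representation}\label{sec:fock}

For generic $q$, the Fock representation has a basis $|m\rangle$ $(m\ge0)$ with
\[
\ba^+|m\rangle=|m+1\rangle,\qquad
\ba^-|m\rangle=(1-q^{2m})|m-1\rangle,\qquad
\bk|m\rangle=q^{m+1/2}|m\rangle.
\]
The pairing is $\langle m|m'\rangle=\delta_{m,m'}(q^2)_m$, where $(q)_m=\prod_{l=1}^m(1-q^l)$.
The boundary vectors of \cite{KS} are the formal sums
$\ket s=\sum_{m\ge0}|sm\rangle/(q^{s^2})_m$ and $\bra s=\sum_{m\ge0}\langle sm|/(q^{s^2})_m$.
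Take $Z|m\rangle=z^m|m\rangle$, and let $K$ multiply $|m_1\rangle\otimes\dots\otimes|m_n\rangle$
by $(\I q^{1/2})^{m_1+\dots+m_n}$.
The 3D $R$ preserves $m_1+m_2$ and $m_2+m_3$, so every matrix element of \eqref{S}
is a formal power series in $z$ whose coefficients are finite sums.
Theorem \ref{th:1} applies coefficientwise and yields the commutativity proved in \cite{KO}.

\end{document}
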